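\documentclass{article}
\usepackage[letterpaper, margin=1.0in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks
\title{1.4-Approximation for Chromatic Correlation Clustering via Threshold Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Chromatic Correlation Clustering (CCC), every pair of vertices is either negative or carries a color, and one seeks a partition into colored clusters that contradicts as few pairs as possible. The case of one color is Correlation Clustering (CC).

We give a randomized $(7/5+\varepsilon)$-approximation for CCC, improving the previous factor of $18/11\approx 1.64$. With one color, the algorithm achieves $11/8+\varepsilon=1.375+\varepsilon$, which improves the best known factor of $1.3865$ for CC. Both results come from a new pivot rounding of the chromatic cluster LP, in which a single random threshold decides which vertices are added to a sampled cluster and which are removed from it. The analysis needs no computer verification. The integrality gap of the LP is at least $4/3$, and it remains open whether that value can be attained.
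\end{abstract}

\section{Introduction}

\textbf{Correlation Clustering (CC)}~\citep{BBC04} takes a complete graph whose edges are marked positive or negative. It asks for a partition of the vertices that minimizes the number of positive edges between clusters plus the number of negative edges inside clusters.

\textbf{Chromatic Correlation Clustering (CCC)}~\citep{Bonchi15} allows several kinds of similarity. The input consists of a set $V$ of $n$ vertices, a set $L$ of colors, and a labeling $\phi:\binom V2\to L\cup\{\gamma\}$. An edge is \emph{negative} if its label is $\gamma$, and \emph{colored} otherwise. A solution is a partition $\mathcal C$ of $V$ with a coloring $\Phi:\mathcal C\to L$, and its cost is
\begin{align*}
\mathrm{cost}(\mathcal C,\Phi)&=|\{uv:\phi(uv)\in L,\text{ no cluster of color }\phi(uv)\text{ contains both }u,v\}|\\
&\quad+|\{uv:\phi(uv)=\gamma,\text{ some cluster contains both }u,v\}|.
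\end{align*}
We write $\opt$ for the minimum cost. CC is the case $|L|=1$.

The best algorithms for both problems round the \textbf{cluster LP} of Cao et al.~\citep{Cao24}, which has a variable for every candidate cluster. Lee, Fan and Lee~\citep{LFL25} obtained the factor $18/11+\varepsilon$ for CCC from its chromatic version. Garc\'ia-Soriano and Schohn~\citep{GS26} obtained $1.3865+\varepsilon$ for CC.

\subsection{Our Contributions}

\begin{theorem}[Main result]\label{thm:main}
For every $\varepsilon>0$, CCC has a randomized $(\frac75+\varepsilon)$-approximation algorithm with running time $n^{\mathrm{poly}(1/\varepsilon)}\cdot\mathrm{poly}(|L|)$.
\end{theorem}

\begin{theorem}\label{thm:cc}
For every $\varepsilon>0$, CC has a randomized $(\frac{11}8+\varepsilon)$-approximation algorithm with running time $n^{\mathrm{poly}(1/\varepsilon)}$.
\end{theorem}

We add three remarks on these results.
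\begin{itemize}
\item \textbf{Integrality gaps.} The rounding applies to every feasible LP solution (Theorem~\ref{thm:round}). With the lower bound of~\citep{Cao24}, it places the gap of the cluster LP in $[4/3,11/8]$ and that of the chromatic cluster LP in $[4/3,7/5]$.
\item \textbf{An analysis by hand.} The factors $1.485$ of~\citep{Cao24} and $1.3865$ of~\citep{GS26} rest on computer verification. Our case analysis reduces to the positivity of explicit polynomials in one variable, of degree at most three.
\item \textbf{What remains open.} The natural target is $4/3$, which would be optimal relative to the LP. We do not reach it, even for one color. We also do not know whether the two LPs have the same gap.
\end{itemize}

\subsection{Overview of Techniques}

\paragraph{Two Roundings and a Variance.}
Following~\citep{Cao24,LFL25}, we mix a cluster-based rounding with a pivot-based rounding. The first is weak only on colored edges of small LP cost, and what it leaves unspent becomes the budget of the second. Some triangles exceed their budget. We pay for them by subtracting a variance from the total surplus. This is the form that~\citep{GS26} gave to the semidefinite constraints of~\citep{Cao24}. Our variance is simply that of the size of one random set.

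\paragraph{One Threshold for Adding and Removing.}
The pivot samples an LP cluster that contains it. As in~\citep{GS26}, neighbors close to the pivot may be added even if the sample misses them. We also remove distant neighbors from the sample, and we control both operations by the same random threshold. As a result, two neighbors that never appear together in the sample never appear together in the modified set, which we call the \emph{core}. In particular the core has a well-defined color. We can therefore drop the assignment of vertices to majority colors, which limits the algorithm of~\citep{LFL25} to factors of at least $3/2$. The symmetric threshold is inspired by the half-integrality argument for vertex cover~\citep{NT75} and by Veldt's rounding for edge-colored clustering~\citep{Veldt23}.

\paragraph{Joining Along Edges of the Wrong Color.}
The LP may place the endpoints of an edge together in clusters of a different color. Ignoring this mass is too expensive in triangles with two edges of one color and one edge of another. We let such a neighbor join the pivot independently, with a probability determined by that mass. The same mass either raises the budget of the edge or forces nearby negative edges to have positive LP cost, and this pays for the side effects.

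\subsection{Related Work}
After the first constant factor for CC~\citep{BBC04}, rounding the standard LP gave the factors $4$~\citep{CGW05}, $2.5$~\citep{ACN08} and $2.06$~\citep{CMSY15}. Stronger relaxations gave $1.994$~\citep{CLN22} and $1.73$~\citep{CLLN23}. The cluster LP gave $1.485$ (the corrected factor in the full version of~\citep{Cao24}) and then $1.3865$~\citep{GS26}. The last three papers on this list and~\citep{CLN22} lose an additional $\varepsilon$.

CCC was introduced in~\citep{Bonchi15}. Its approximation factor went from $4$~\citep{Anava15} to $3$~\citep{Klodt21}, $2.5$~\citep{Xiu22} and $2.15$~\citep{FLL25}. The chromatic cluster LP was formulated and approximately solved independently by Lee, Fan and Lee~\citep{LFL25} and by Abbasi et al.~\citep{Abbasi26}, who obtained $18/11+\varepsilon$ and $2+\varepsilon$ respectively. Their solver is the only external result used in our upper bounds.

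\section{Overview of the Framework}

\subsection{Chromatic Cluster LP}
The LP has a variable $z_S^c\ge0$ for every nonempty $S\subseteq V$ and every $c\in L$. For an edge $uv$, put
\[
y_{uv}=\sum_{c\in L}\sum_{S\ni u,v}z_S^c,\qquad\text{and, if $uv$ is colored,}\qquad
g_{uv}=\sum_{S\ni u,v}z_S^{\phi(uv)},\quad x_{uv}=1-g_{uv},\quad \zeta_{uv}=y_{uv}-g_{uv}.
\]
So $g_{uv}$ is the mass of clusters that satisfy $uv$, and $\zeta_{uv}$ is the mass of clusters that contain it with a wrong color. The LP is
\[
\text{minimize}\quad \obj(z)=\sum_{\phi(uv)\in L}x_{uv}+\sum_{\phi(uv)=\gamma}y_{uv}
\qquad\text{subject to}\quad \sum_{c\in L}\sum_{S\ni u}z_S^c=1\quad\forall u\in V.
\]

\begin{theorem}[{\citep[Theorem 2]{LFL25}; see also \citep{Abbasi26}}]\label{thm:solve}
For every $\varepsilon>0$, a feasible $z$ with $\obj(z)\le(1+\varepsilon)\opt$, listed by its nonzero coordinates, can be found with high probability in time $n^{\mathrm{poly}(1/\varepsilon)}\cdot\mathrm{poly}(|L|)$.
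\end{theorem}

Write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. The pairs $(S,c)$ with $u\in S$ form a probability space, so for distinct $u,v,w$,
\begin{equation}\label{eq:lpfacts}
y_{vw}\ge y_{uv}+y_{uw}-1,\qquad\text{and}\qquad g_{uv}+g_{uw}\le1\ \text{ if $uv$ and $uw$ have different colors.}
\end{equation}
If $uv$ and $uw$ have the same color $c$, we write $t=\sum_{S\ni u,v,w}z_S^c$. Then
\begin{equation}\label{eq:trange}
(g_{uv}+g_{uw}-1)_+\le t\le\min\{g_{uv},g_{uw}\}.
\end{equation}

\subsection{Algorithmic Framework}
We use the constants
\[
(\alpha,K)=\left(\tfrac{11}8,\tfrac{22}5\right)\ \text{ if }|L|=1,\qquad (\alpha,K)=\left(\tfrac75,\tfrac{14}3\right)\ \text{ otherwise.}
\]
In both cases $K=\alpha/(1-\alpha/2)$. The rounding runs Algorithm~\ref{alg:cluster} with probability $\alpha/2$ and Algorithm~\ref{alg:pivot} otherwise.

\begin{theorem}\label{thm:round}
For every feasible $z$, the rounding has expected cost at most $\alpha\cdot\obj(z)$. It runs in time polynomial in $n$ and the support size of $z$.
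\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:cc} follow from Theorems~\ref{thm:solve} and~\ref{thm:round}. Keeping the best of $O(\varepsilon^{-1}\log n)$ runs turns the expectation into a high-probability bound.

\begin{algorithm}[ht]
\caption{Cluster-Based Rounding~\citep{Cao24,LFL25,Abbasi26}}\label{alg:cluster}
\begin{algorithmic}
\State $V'\gets V$
\While{$V'\ne\emptyset$}
\State Among the pairs $(S,c)$ with $S\cap V'\neq\emptyset$, draw one with probability proportional to $z_S^c$
\State Output $S\cap V'$ with color $c$, and set $V'\gets V'\setminus S$
\EndWhile
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:cluster}, an edge is decided by the first sampled set that meets it, and such sets have total mass $2-y$. A colored edge therefore costs $1-g/(2-y)$ in expectation, and a negative edge costs $y/(2-y)$. Define
\[
\beta(g)=K\frac{(1-g)^2}{2-g},\qquad \kappa(g)=\frac K2\cdot\frac{g}{(2-g)^2},\qquad N(y)=\frac K2-\beta(y)=\frac K2\cdot\frac{y(3-2y)}{2-y}.
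\]
On $[0,1]$, $\beta$ is convex and decreasing, $\kappa$ is convex and increasing, and $N$ is concave and increasing. The \emph{budget} of an edge is
\begin{equation}\label{eq:budget}
B=N(y)\ \text{ if it is negative},\qquad B=\frac K2\Big(1-2g+\frac g{2-y}\Big)\ge\beta(g)+\kappa(g)\zeta\ \text{ if it is colored}.
\end{equation}
For each edge, $\frac\alpha2$ times its cost in Algorithm~\ref{alg:cluster}, plus $(1-\frac\alpha2)B$, equals $\alpha$ times its LP cost. To prove Theorem~\ref{thm:round}, it thus suffices to show that Algorithm~\ref{alg:pivot} has expected cost at most $\sum_{uv}B_{uv}$. That algorithm uses the \emph{joining probabilities}
\[
p_{uv}=\min\{B_{uv}/2,\,1\}\ \text{ if $uv$ is negative},\qquad p_{uv}=\min\{\zeta_{uv},\,1/2\}\ \text{ if $uv$ is colored}.
\]
Independent joining along negative edges is standard~\citep{ACN08,CMSY15,Cao24}.

\begin{algorithm}[ht]
\caption{Threshold Pivot Rounding}\label{alg:pivot}
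\begin{algorithmic}
\State $V'\gets V$
\While{$V'\ne\emptyset$}
\State Draw a pivot $u\in V'$ uniformly, and draw $(S,c)$ with $S\ni u$ with probability $z_S^c$
\State Independently draw $\theta$ so that $1/\theta$ is uniform on $[2,4]$
\State Let the core $T$ consist of those $v\in V'\setminus\{u\}$ for which $uv$ is colored and
\[g_{uv}>1-\theta\qquad\text{or}\qquad\big(g_{uv}\ge\theta,\ \ v\in S,\ \ \phi(uv)=c\big)\]
\State $C\gets T\cup\{u\}$; add every other $v\in V'$ to $C$ independently with probability $p_{uv}$
\State Output $C$ with the common color of the edges from $u$ to $T$ (with color $c$ if $T=\emptyset$)
\State $V'\gets V'\setminus C$
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{The Core}
The distribution function of $\theta$ is $F(a)=2-\frac1{2a}$ on $[\frac14,\frac12]$, with $F=0$ below this interval and $F=1$ above it. For a colored edge put
\[
q=\min\{1,(2g-\tfrac12)_+\},\qquad e=1-q.
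\]
For a negative edge put $q=0$ and $e=1$. A colored edge is \emph{regular} if $\frac14\le g\le\frac34$. In that case $q=2g-\frac12$ and $e=2x-\frac12$.

\begin{lemma}\label{lem:core}
Given the pivot $u$, all edges from $u$ to $T$ have the same color, and $\Pr[v\in T]=q_{uv}$.

Let two edges at $u$, numbered $1$ and $2$, have the same color, with $g_1\ge g_2$. Put
\[
\sigma=q_1+q_2,\qquad \delta=g_1+g_2-1,\qquad F_*=F(\min\{x_1,g_2\}).
\]
The probability $r$ that both far endpoints lie in $T$, and the probability $s$ that exactly one does, satisfy
\begin{equation}\label{eq:joint}
r=q_2-F_*\cdot(g_2-t)=(\sigma-1)_++F_*\cdot(t-\delta_+),\qquad q_1-q_2\le s\le2(g_1-t).
\end{equation}
\end{lemma}
\begin{proof}
Let $v,w\in T$. If both enter by the second condition, then $\phi(uv)=\phi(uw)=c$. Otherwise $g_{uv}+g_{uw}>1$, and~\eqref{eq:lpfacts} applies. The probability of $v\in T$ is $gF(g)$ if $g\le\frac12$ and $1-xF(x)$ otherwise. Both expressions equal $q$.

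Let $uv$ be edge $1$ and $uw$ be edge $2$. We have $w\in T$ and $v\notin T$ exactly when $\theta\le\min\{x_1,g_2\}$ and the sample has the right color, contains $w$, and misses $v$. This gives the first formula for $r$. At $t=\delta_+$ that formula equals $0$ if $\delta\le0$ and $q_2-e_1$ if $\delta>0$, which gives the second. Finally, $s=q_1-q_2+2F_*(g_2-t)$ and $q_1-q_2\le2(g_1-g_2)$.
\end{proof}

We attach the following numbers to a colored edge:
\[
A=\beta(g)-1,\qquad h=A_-,\qquad P=A+0.7q,\qquad R=\beta(g)-1.4e,\qquad W=\beta(g)-1.7e+0.7e^2.
\]
All decimals in this paper are exact numbers, and estimates are rounded in the safe direction. For $K=22/5$ and a regular edge,
\[
\beta=1.1\,\frac{(1+2e)^2}{5+2e}=\frac{11}{15}+\frac{11}9\xi+\frac{88\,\xi^2}{45(5+2e)},\qquad\text{where }\xi=e-\tfrac12 .
\]
Since $\beta$ increases with $K$ and decreases with $g$, for both values of $K$ and all $g\le\frac34$ we get
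\begin{equation}\label{eq:quad}
P\ge\tfrac1{12}+\tfrac{47}{90}\xi,\qquad R\ge\tfrac1{30}-\tfrac8{45}\xi+0.279\xi^2>0,\qquad W\ge\tfrac7{120}+\tfrac29\xi+0.979\xi^2>0.
\end{equation}
For $g>\frac34$ we have $R=W=\beta\ge0$. In particular $\beta\ge e$ always holds, so $h\le q$. The tangents of $\beta$ at $e=0.2$, $0.3$ and $0.5$ give, for $g\le\frac34$,
\begin{equation}\label{eq:tangents}
\beta\ge0.2+0.99e,\qquad A\ge0.257-1.0775q,\qquad A\ge0.344-1.223q.
\end{equation}

\subsection{Reduction to Triangles}
Number the edges of a triangle $1,2,3$, and let $\{i,k,l\}=\{1,2,3\}$. Condition on the pivot being the vertex opposite edge $i$.
\begin{itemize}
\item Let $r_i,s_i,j_i$ be the probabilities that $T$ contains two, one and no endpoints of edge $i$, and put $m_i=r_i+s_i$. Note that $r_i=0$ unless edges $k$ and $l$ have the same color.
\item Let $\bar r_i$ and $\bar m_i$ be the probabilities that $C$ contains both endpoints and at least one endpoint:
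\begin{equation}\label{eq:bars}
\bar r_i=r_i+p_l(q_k-r_i)+p_k(q_l-r_i)+p_kp_lj_i,\qquad \bar m_i=1-j_i(1-p_k)(1-p_l).
\end{equation}
\item If edge $i$ is colored, let $o_i$ be the probability that both endpoints lie in $C$ and one of them is a core vertex whose edge to the pivot has the color of edge $i$. In this event edge $i$ is satisfied.
\end{itemize}
These probabilities do not depend on the other remaining vertices. The \emph{surplus} of the triangle is
\[
\Psi=\sum_{i=1}^3\big(\psi_i-1.4(r_i-q_kq_l)\big),\qquad
\psi_i=\begin{cases}B_i\bar m_i-\bar r_i&\text{if edge $i$ is negative},\\ (B_i-1)\bar m_i+o_i&\text{if edge $i$ is colored}.\end{cases}
\]

\begin{lemma}\label{lem:reduce}
If $\Psi\ge0$ for every triangle, then Algorithm~\ref{alg:pivot} has expected cost at most $\sum_{uv}B_{uv}$.
\end{lemma}
\begin{proof}
An edge releases its budget, and incurs its cost, in the first iteration that removes one of its endpoints. Fix $V'$. Let $D_u$ be the expected released budget minus the expected cost when $u$ is the pivot, and let $T_u$ be the core. Expand
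\[
\sum_{u\in V'}\big(D_u-0.7\Var|T_u|\big)
\]
over the triangles and edges inside $V'$. A triangle contributes at least $\Psi$. A negative edge contributes $2(B-p)\ge0$. A colored edge contributes at least $2(B-e-0.7qe)\ge2W\ge0$. Hence $\sum_uD_u\ge0$, and summing over the iterations proves the lemma.
\end{proof}

The next lemma treats $B_i$ and $p_i$ as free parameters of $\Psi$.

\begin{lemma}[Lowering a negative edge]\label{lem:lower}
Let edge $i$ be negative and let $0\le B'\le\min\{B_i,2\}$. Replacing $(B_i,p_i)$ by $(B',B'/2)$ does not increase $\Psi$.
\end{lemma}
\begin{proof}
We have $\partial\Psi/\partial B_i=\bar m_i$. The parameter $p_i$ occurs only in $\psi_k$ and $\psi_l$. If edge $k$ is negative, then $\partial\psi_k/\partial p_i\ge-(q_l+p_le_l)\ge-\bar m_i$. If edge $k$ is colored, then $\partial\psi_k/\partial p_i\ge-h_k\ge-q_k\ge-\bar m_i$. The same holds for $l$, so $\partial\Psi/\partial p_i\ge-2\bar m_i$. Now lower $B_i$ to $\min\{B_i,2\}=2p_i$, and then lower both parameters along the line $B_i=2p_i$.
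\end{proof}

If a triangle has at least two negative edges, lowering them to $(0,0)$ makes $\Psi$ zero. So these triangles satisfy $\Psi\ge0$.

For the other triangles we use the identity
\begin{equation}\label{eq:split}
1.4\sum_iq_kq_l=\sum_i0.7q_i(q_k+q_l)=\sum_i0.7q_i(s_i+2r_i).
\end{equation}
When edges $1$ and $2$ are colored, we also write
\[
Q=q_1q_2,\qquad \Lambda=P_1q_2+P_2q_1,\qquad \Gamma=\sigma+A_1e_2+A_2e_1,
\]
and we keep the notation $\sigma,\delta$ even if their colors differ. Note that $\Gamma\ge0$, because $A\ge-q$. If both edges satisfy a linear bound $A\ge a_0-a_1q$, then
\begin{equation}\label{eq:linear}
\Lambda\ge a_0\sigma-(2a_1-1.4)Q,\qquad \Gamma\ge2a_0+(1-a_0-a_1)\sigma+2a_1Q.
\end{equation}

\section{Triangle Analysis for One Color}\label{sec:one}
In this section $K=22/5$ and $|L|=1$. Positive edges have $\zeta=p=0$ and $B=\beta(g)$. The two lemmas below use only the numerical constraints~\eqref{eq:trange}, so we can reuse them in Section~\ref{sec:many}.

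\subsection{$(+,+,+)$ Triangles}
By~\eqref{eq:split}, $\Psi=\sum_if_i$ with $f_i=P_is_i+R_ir_i$. The value $t$ is the same for all three pivots.

\begin{lemma}\label{lem:ppp}
If $g_1\ge g_2\ge g_3$ and $(g_1+g_2-1)_+\le t\le g_3$, then $\sum_i(P_is_i+R_ir_i)\ge0$.
\end{lemma}
\begin{proof}
The hypothesis gives $x_3\le x_1+x_2$. Together with~\eqref{eq:joint}, it gives $|e_k-e_l|\le s_i\le2x_i$. Write $\beta_i=\beta(g_i)$.

\paragraph{Case 1: $x_1\le1/4$.}
Here $q_1=1$, so $(r_2,s_2)=(q_3,e_3)$ and $(r_3,s_3)=(q_2,e_2)$. Thus
\[
\sum_if_i=\beta_1m_1-0.3s_1+W_2+W_3-0.7(e_3-e_2)^2.
\]
If $x_2\le\frac14$, this equals $\beta_1+\beta_2+\beta_3-2e_3$, which is nonnegative when $e_3=0$. When $e_3>0$, we have $x_3\le\frac12$, and convexity gives $\beta_1+\beta_2\ge1.76x_3^2$. Also $\beta_3\ge2.93x_3^2$, so the sum is at least $4.69x_3^2-4x_3+1>0$.

If $x_2>\frac14$, let $\xi=\frac12(e_2+e_3)-\frac12$. Use $m_1\ge\frac12-\xi$, $e_3-e_2\le s_1\le2x_1$ and~\eqref{eq:quad} to get
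\[
\sum_if_i\ge\tfrac7{60}+\tfrac12\beta_1+(\tfrac49-\beta_1)\xi+1.958\xi^2-0.6x_1-0.842x_1^2.
\]
Minimize over $\xi$, and use $3.52x_1^2\le\beta_1\le0.22$. The result is at least
\[
0.091+0.585\beta_1-0.6x_1-0.842x_1^2\ge0.091-0.6x_1+1.21x_1^2>0.
\]

\paragraph{Case 2: $x_1>1/4$.}
By~\eqref{eq:quad} and~\eqref{eq:tangents}, every $R_i$ is nonnegative, and $P_i\ge0$ whenever $e_i\ge\frac13$.

\begin{claim}
$f_i\ge-0.075\,(e_k+e_l-0.8)_+$.
\end{claim}
\begin{proof}
We may assume $P_i<0$, so edge $i$ is regular and $s_i\le e_i+\frac12$. Drop the index $i$ and put $E=e_k+e_l$. Since $r=(2-E-s)/2\ge0$,
\[
f\ge\max\{\ell(E),\ P(e+\tfrac12)\},\qquad\text{where }\ell(E)=\tfrac12R(2-E)-(\tfrac12R-P)(e+\tfrac12).
\]
The affine function $\ell$ is nonincreasing and equals $P(e+\frac12)$ at $E=\frac32-e$. It therefore suffices to check the claimed bound for $\ell$ at $E=0.8$ and at $E=\frac32-e$. With $\beta\ge0.2+0.99e$,
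\begin{align*}
\ell(0.8)=\beta(0.85+\tfrac e2)-0.15-1.14e&\ge0.02-0.1985e+0.495e^2>0,\\
P(e+\tfrac12)+0.075(0.7-e)&\ge0.0025-0.03e+0.29e^2>0.\qedhere
\end{align*}
\end{proof}

We may now assume $e_1<\frac13$ and $e_2+e_3>0.8$, since otherwise every $f_i$ is nonnegative. If $e_2\ge\frac12$, then $P_2,P_3\ge\frac1{12}$ and $s_2+s_3\ge e_2+e_3-2e_1$. So $f_2+f_3\ge\frac1{12}(e_2+e_3-0.8)\ge-f_1$.

Let $e_2<\frac12$, and put $\xi=e_3-\frac12>-0.1$. Edge $2$ can have $f_2<0$ only if $e_2<\frac13$, so the claim gives
\begin{equation}\label{eq:deficit}
-(f_1+f_2)\le\max\{0.075(\xi+0.2),\ 0.15(\xi+\tfrac1{30})\}.
\end{equation}
We have $m_3\ge q_1>\frac23$. If $\xi\le0$, then $P_3,R_3\ge0.03$, so $f_3\ge0.02$, while~\eqref{eq:deficit} is at most $0.015$. If $\xi>0$, then~\eqref{eq:joint} and $t\le g_3$ give
\[
s_3\ge e_1+e_2-2(x_1+x_2-x_3)=2x_3-1\ge\xi.
\]
Since $P_3-R_3=0.05+0.7\xi$, we obtain from~\eqref{eq:quad}
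\[
f_3=R_3m_3+(P_3-R_3)s_3\ge0.0222-0.0686\xi+0.886\xi^2.
\]
This exceeds both terms in~\eqref{eq:deficit}, as the two differences have negative discriminant.
\end{proof}

\subsection{$(+,+,-)$ Triangles}
Let edge $3$ be negative, and write $r,m,p$ for $r_3,m_3,p_3$. For $\{k,l\}=\{1,2\}$ we have $\psi_k=A_k(q_l+pe_l)+pq_l$, and therefore
\begin{equation}\label{eq:ppm}
\Psi=\Lambda+B_3m-2.4r+p\Gamma.
\end{equation}

\begin{lemma}\label{lem:ppm}
If $g_1\ge g_2$, $\delta_+\le t\le g_2$ and $y_3\ge t$, then~\eqref{eq:ppm} is nonnegative.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lower} we may assume $y_3=t$. If $q_2=0$, lower edge $3$ to $(0,0)$, which leaves $\Psi=P_2q_1\ge0$. So assume $g_2>\frac14$.

Suppose $g_1>\frac34$. Then $r=q_2$ and $m=1$ for every $t$, and
\[
\Psi=B_3+A_2-q_2+A_1(q_2+pe_2)+p(1+q_2).
\]
If $B_3\ge\frac32$, lower edge $3$ to $(\frac32,\frac34)$. The bounds $A_1\ge-1$ and $A_2\ge-q_2$ then give $\Psi\ge\frac32e_2$. Otherwise $\delta\le t<\frac34$. Lower $t$ to $\delta$, and then decrease $g_1$ to $\frac34$ while keeping $y_3=t=\delta$. Along $B_3=2p$, the derivative of $\Psi$ in $B_3$ is at least $1$, and its derivative in $A_1$ is at most $1$. Moreover $N'(\delta)=|\beta'(\delta)|\ge|\beta'(g_1)|$. Hence $\Psi$ does not increase. If $g_2>\frac34$, repeat this with the two edges exchanged.

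We may thus assume that both edges are regular. Then $\sigma=1+2\delta$, $B_3=N(t)<2$, and
\[
\Psi=\Lambda+N(t)\,(m+\Gamma/2)-2.4r.
\]
The factor $m+\Gamma/2$ is nonnegative, affine and nonincreasing in $t$. So $\Psi$ is concave in $t$, and we check the ends of its range.

\paragraph{$t=0$ and $\delta\le0$.} By~\eqref{eq:tangents} and~\eqref{eq:linear}, $\Psi=\Lambda\ge0.257\sigma-0.755Q\ge0$, since $Q\le\sigma/4$.

\paragraph{$t=\delta\in[0,\frac12]$.} Here $r=2\delta$, $m=1$ and $N(\delta)\ge3.3\delta-\frac{11}{15}\delta^2$. The same linear bound gives
\[
\Psi\ge0.257-4.286\delta-0.755Q+(3.3\delta-\tfrac{11}{15}\delta^2)(1.0897-0.3345\delta+1.0775Q).
\]
This is affine in $Q\in[2\delta,(\frac12+\delta)^2]$. At the two ends it is at least
\[
0.257-2.2\delta+5.208\delta^2-1.336\delta^3\qquad\text{and}\qquad 0.068-0.557\delta+0.7\delta^2+2.6\delta^3.
\]
On $[0,\frac12]$ these cubics have their minima near $0.232$ and $0.192$, with values above $0.01$ and $0.005$.

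\paragraph{$t=g_2$.} Here $r=q_2$ and $m=q_1$, and concavity gives $N(g_2)\ge0.785+1.194q_2$. The last bound in~\eqref{eq:tangents} yields
\[
\Psi\ge0.344\sigma-1.046Q-2.4q_2+(0.785+1.194q_2)(q_1+0.344-0.2835\sigma+1.223Q).
\]
This is affine in $q_1\in[q_2,1]$. At the two ends it is at least
\[
0.27-0.962q_2+0.431q_2^2+1.46q_2^3\qquad\text{and}\qquad 1.176-1.1q_2+1.12q_2^2.
\]
The cubic has its minimum near $0.38$, with value above $0.04$, and the quadratic is positive.
\end{proof}

This proves Theorem~\ref{thm:round} for $|L|=1$.

\section{Triangle Analysis for Several Colors}\label{sec:many}
From now on $K=14/3$. Every colored edge has $p\le\frac12$ and $B-1\ge A+\kappa\zeta\ge A+\kappa p$.

\subsection{Estimates}
We use the following values, where primes denote derivatives in $g$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
g&1/4&1/3&5/12&1/2&13/20&3/4\\\hline
A&1/2&11/45&1/342&-2/9&-467/810&-23/30\\
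-A'&22/7&224/75&3038/1083&70/27&4606/2187&42/25\\
\kappa&4/21&7/25&&14/27&&\\
\kappa'&48/49&147/125&&140/81&&
\end{array}
\]

\begin{lemma}\label{lem:est}
Every colored edge satisfies $h\le q^2$, $h\le\frac32(q-\frac13)_+$ and $2A_+e+\kappa\ge e/2$. If $g\ge\frac14$, then $\kappa\ge0.086+0.864q$. If $g\le\frac34$, then
\begin{enumerate}
\item[(a)] $A\ge0.425-1.297q$ and $A\ge0.265-1.053q$;
\item[(b)] $A+\kappa\tau\ge\frac12-1.572q+(0.19+0.48q)\tau+2(\frac14-g)_+$ for all $\tau\in[0,1]$;
\item[(c)] $P+\kappa/2\ge0.584-q/2$;
\item[(d)] $P\ge-0.067$ and $R\ge0.069$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tangents at $\frac12$ and $\frac{13}{20}$ give (a) and the bound on $\kappa$. The first part of (a) implies $h\le q^2$, and the tangent at $\frac5{12}$ gives the other bound on $h$. Both bounds on $h$ are trivial when $q=1$. The tangents at $\frac14$ give (b).

For regular edges, the tangents at $\frac13$ give $A\ge0.493-1.494q$ and $\kappa\ge0.182+0.588q$. These imply (c). They also imply $\kappa\ge e/2$ for $q\ge0.3$, and $2Ae+\kappa\ge1.4A+\kappa\ge e/2$ for $q\le0.3$. For $g<\frac14$, statement (c) follows from (b), and $A\ge\frac12$. For $g>\frac34$ we have $e=0$.

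Finally, $P$ decreases on $[0,\frac34]$ to $-\frac1{15}$. The function $R$ is smallest where $5+2e=\sqrt{40}$, and there it exceeds $0.069$.
\end{proof}

\subsection{Triangles with One Negative Edge}
Let edge $3$ be negative and let $g_1\ge g_2$. Write $r,m,j,p,y$ for the quantities of edge $3$. Let $\chi=1$ if edges $1$ and $2$ have the same color, and $\chi=0$ otherwise. Then
\begin{equation}\label{eq:neg}
\Psi\ge B_3\bar m_3-\bar r_3-1.4(r-Q)+\chi p\sigma+\sum_{\{k,l\}=\{1,2\}}(A_k+\kappa_kp_k)\big(q_l+pe_l+(1-p)p_le_l\big).
\end{equation}

\begin{lemma}\label{lem:neg}
Every triangle with exactly one negative edge has $\Psi\ge0$.
\end{lemma}
\begin{proof}
\textbf{Large $y$.} If $y\ge\frac12$, lower edge $3$ to $(\frac{14}9,\frac79)$. The last sum in~\eqref{eq:neg} is at least $-q_1^2-q_2^2$. If $\chi=1$, use $\bar r_3\le\bar m_3$, $\bar m_3\ge\sigma/2$ and $r-Q\le\frac12(q_1e_1+q_2e_2)$. This gives
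\[
\Psi\ge\sum_{k=1,2}\big(\tfrac{19}{18}q_k-0.7q_ke_k-q_k^2\big)\ge0.
\]
If $\chi=0$, then $r=0$, and~\eqref{eq:bars} gives $\bar r_3\le\bar m_3/2$ and $\bar m_3\ge\sigma$. So $\Psi\ge\frac{19}{18}\sigma-q_1^2-q_2^2\ge0$.

\medskip\noindent\textbf{The effect of $p_1$ and $p_2$.} From now on $y\le\frac12$, so $B_3=2p=N(y)$. Expand~\eqref{eq:neg} using~\eqref{eq:bars}. The term $p_1p_2j$ in $\bar r_3$ is covered as follows. We have $B_3(\bar m_3-m)\ge p\cdot p_1p_2j$. For $k=1,2$, the bounds $p_k\le\frac12$, $j\le\min\{e_1,e_2\}$ and $2A_+e+\kappa\ge e/2$ give
\[
(1-p)(A_k)_+\,p_le_l+\kappa_kp_kp_l\ge\tfrac12(1-p)\,p_1p_2j.
\]
The remaining loss is at most $\sum_{\{k,l\}}p_l(q_k-r+h_ke_l)$, and the bracket is larger for $k=1$. Also $p_1+p_2\le\zeta_1+\zeta_2\le y-\delta$ by~\eqref{eq:lpfacts}. Therefore
\begin{equation}\label{eq:neg2}
\Psi\ge\Lambda+N(y)M-2.4r-\lambda\,(y-\delta),
\end{equation}
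where
\[
\lambda=q_1-r+h_1e_2\le q_1+q_1^2,\qquad M=m+\tfrac12(\chi\sigma+A_1e_2+A_2e_1).
\]

\begin{claim}\label{cl:e1}
If $\delta\le0$, then $\Lambda\ge(q_1+q_1^2)|\delta|+q_1^3/4$.
\end{claim}
\begin{proof}
Assume $q_1>0$, as the other case is trivial. Put $\eta=(\frac14-g_2)_+$. Then $|\delta|\le\frac12(1-\sigma)+\eta$, and $P_2\ge\frac12-0.872q_2+2\eta$ by Lemma~\ref{lem:est}(b). If $q_2>0$, then edge $1$ is regular and $P_1\ge0.425-0.597q_1$. Hence
\[
\Lambda-(q_1+q_1^2)|\delta|\ge\tfrac12q_1^3+q_2(0.425-0.969q_1+0.5q_1^2).
\]
The last bracket is at least $-q_1^2/4$, and $q_2\le q_1$.
\end{proof}

\noindent\textbf{Different colors.} Here $r=0$, $\delta\le0$, $M\ge q_1-q_1^2/2$ and $N(y)\ge3.11y$. By~\eqref{eq:neg2} and Claim~\ref{cl:e1},
\[
\Psi\ge\tfrac14q_1^3+y\,(2.11q_1-2.555q_1^2).
\]
This is nonnegative at $y=0$ and at $y=\frac12$, for all $q_1\in[0,1]$.

\medskip\noindent\textbf{The same color.} Now $\delta_+\le t\le y$ and $M=m+\Gamma/2$. Let $\Psi_0$ be the value of $\Lambda+N(y)M-2.4r$ at $y=t=\delta_+$. If $\delta>0$, then $\Psi_0\ge0$ by Lemma~\ref{lem:ppm}, because $\Lambda$, $\Gamma$ and $N$ only increase with $K$. If $\delta\le0$, then $\Psi_0=\Lambda\ge\lambda|\delta|$ by Claim~\ref{cl:e1}. In both cases $\Psi_0\ge\lambda\delta_-$.

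Put $J=y-\delta_+$. By~\eqref{eq:joint}, $r$ exceeds its value at $t=\delta_+$ by at most $F_*J$. Moreover $N(\delta_+)\le3.5\delta_+$, and
\[
N(y)-N(\delta_+)=K\Big(1-\frac1{(2-y)(2-\delta_+)}\Big)J\ge\mu J,\qquad\text{where }\mu=3.11-1.04\delta_+\ge2.59.
\]
So~\eqref{eq:neg2} gives $\Psi\ge J\,[\mu M-\lambda-(2.4+3.5\delta_+)F_*]$. The difference $\mu M-\lambda$ decreases in $r$, and $r\le q_2$. It remains to show that
\[
X:=\mu\,(q_1+\Gamma/2)-(q_1-q_2+q_1^2e_2)-(2.4+3.5\delta_+)F_*\ge0.
\]
This is clear if $F_*=0$. Otherwise both edges are regular, and
\[
F_*=\frac{4\omega}{1+2\omega}\ \text{ with }\omega=\min\{e_1,q_2\},\qquad 2.4F_*\le0.82+3.33\omega.
\]
Replace $\Gamma$ in $X$ by its lower bound $0.85-0.722\sigma+2.594Q$, from~\eqref{eq:linear} and Lemma~\ref{lem:est}(a). The result is concave in $q_1$ where $\sigma\le1$, and concave in $q_2$ where $\sigma\ge1$. So three segments remain.
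\begin{itemize}
\item If $q_1=q_2=q\le\frac12$, then $X\ge0.5-2.47q+3.03q^2+q^3$. The minimum is near $0.35$ and exceeds $0.04$.
\item If $q_2=1-q_1=q\le\frac12$, then $X\ge0.489+2.59q-7.04q^2+q^3$. This is concave and positive at both ends.
\item If $q_1=q_2=\frac12+\delta$ with $\delta\in[0,\frac12]$, then $X\ge(2.76+3.1\delta)-\frac4{27}-(2.4+3.5\delta)>0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Triangles with Three Colored Edges}
By~\eqref{eq:bars}, $m_i\le\bar m_i\le m_i+j_i(p_k+p_l)$. We apply~\eqref{eq:split} and move each term that contains $p_i$ as a joining probability to edge $i$. This gives $\Psi\ge\sum_if_i$, where
\begin{equation}\label{eq:fi}
f_i=(A_i+\kappa_i\zeta_i)m_i+0.7q_i(q_k+q_l)-1.4r_i+\chi r_i+p_i\,(G_i-h_kj_k-h_lj_l).
\end{equation}
Here $\chi=1$ if all three colors agree and $\chi=0$ otherwise. The gain $G_i$, which comes from $o_k$ and $o_l$, is $(q_l-r_k)+(q_k-r_l)$ if edges $k$ and $l$ have the same color, and $0$ otherwise. Note that $j_k,j_l\le e_i$.

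\begin{lemma}\label{lem:same}
If the three colors agree, then $\Psi\ge0$.
\end{lemma}
\begin{proof}
We show that $G_i-h_kj_k-h_lj_l\ge-\kappa_im_i$. Then $f_i\ge P_is_i+R_ir_i$, and Lemma~\ref{lem:ppp} applies, since $P$ and $R$ increase with $K$.

Let $H(q)=\frac32(q-\frac13)_+$. The left side is at least the sum of $(q_k-q_i)_+-e_iH(q_k)$ and the same term for $l$. If $q_i\le\frac13$, each term is nonnegative. If $q_i>\frac13$, each term is at least $-e_iH(\min\{q_i,q_k\})\ge-e_iH(q_i)\,m_i/q_i$. In that case
\[
2e_iH(q_i)/q_i=4-3q_i-1/q_i\le0.086+0.864q_i\le\kappa_i,
\]
because $3.864q+1/q\ge2\sqrt{3.864}>3.914$.
\end{proof}

Suppose next that edges $k$ and $l$ have different colors. Then $r_i=0$ and $m_i=q_k+q_l$. Since $h\le q^2$, \eqref{eq:fi} gives
\[
f_i\ge\sum_{a\in\{k,l\}}q_a\cdot\min\{P_i,\ P_i+\tfrac12(\kappa_i-e_iq_a)\}.
\]
Lemma~\ref{lem:est} bounds the coefficient of $q_a$ from below as follows:
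\begin{equation}\label{eq:coef}
\begin{cases}
P_i&\text{if }g_i>\frac12\quad(\text{here }\kappa_i\ge e_i),\\
0.084&\text{if }g_i\le\frac12,\\
\max\{0.126,\ 0.305-0.43q_i\}&\text{if }g_i\le\frac12\text{ and }q_a\le\frac12.
\end{cases}
\end{equation}
Let $P_i'$ denote $P_i$ if $g_i>\frac12$, and $0.084$ otherwise.

\begin{lemma}\label{lem:three}
If the three colors are distinct, then $\Psi\ge0$.
\end{lemma}
\begin{proof}
We have $\Psi\ge\sum_iP_i'(q_k+q_l)$, and by~\eqref{eq:lpfacts} at most one edge has $g_i>\frac12$. If it has $g_i>\frac34$, then $q_k=q_l=0$ and all terms are nonnegative. If it has $g_i\le\frac34$, then $\Psi\ge-0.067(q_k+q_l)+0.168q_i\ge0$.
\end{proof}

\begin{lemma}\label{lem:two}
If edges $1$ and $2$ have the same color and edge $3$ has another, then $\Psi\ge0$.
\end{lemma}
\begin{proof}
Let $g_1\ge g_2$, and write $r,s,m$ for $r_3,s_3,m_3$. We have $g_3\le x_1$ and $\zeta_3\ge t$. Put
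\[
\pi=\min\{t,\tfrac12\}\le p_3,\qquad \Gamma'=\sigma-h_1e_2-h_2e_1\ge\sigma-q_1^2e_2-q_2^2e_1\ge0.
\]
Since $r_1=r_2=0$, $j_1=e_2-q_3$ and $j_2=e_1-q_3$, \eqref{eq:fi} gives
\begin{equation}\label{eq:f3}
f_3\ge(A_3+\kappa_3t)m+0.7q_3\sigma-1.4r+\pi\Gamma'+\pi q_3(h_1+h_2).
\end{equation}
The bounds~\eqref{eq:coef} apply to $f_1$ and $f_2$.

\paragraph{Case 1: $g_1\le1/2$.}
If $q_1=0$, all three $f_i$ are nonnegative. Otherwise $g_3<\frac34$. Here $\pi=t$, $tq_2=g_2r$ and $\Gamma'\ge2q_2(1-q_2e_2)$, so
\[
\pi\Gamma'\ge(q_2+\tfrac12)(1-q_2e_2)\,r\ge(\tfrac12+0.43q_2)\,r.
\]
Hence
\[
f_3\ge P_3s+(R_3-1)r+\pi\Gamma'\ge P_3s-(0.431-0.43q_2)\,q_2.
\]
By~\eqref{eq:coef}, $f_1+f_2\ge(0.431-0.43q_2)q_2+0.168q_3$. If $P_3<0$, then $q_3>\frac12$, and so $P_3s\ge-0.067\ge-0.168q_3$. Thus $\Psi\ge0$.

\paragraph{Case 2: $g_2>3/4$.}
Here $q_1=q_2=1$, $q_3=0$ and $t\ge\frac12$. So
\[
\Psi\ge A_3+\tfrac12\kappa_3+A_1+A_2+1\ge A(x_1)+\tfrac12\kappa(x_1)+2A(1-x_1)+1,
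\]
where $A$ is viewed as a function of $g$, and we used that $A+\kappa/2$ decreases on $[0,\frac14]$. The right side is convex in $x_1\in[0,\frac14]$. At $x_1=0.2$ its value exceeds $0.042$ and its slope lies in $[0,0.07]$, so it is positive.

\paragraph{Case 3: $g_1>1/2$ and $g_2\le3/4$.}
We first show that $\Psi\ge U$, where
\[
U=(\tfrac12-0.872e_1)\,s-0.9r+0.19\,tm+\pi\Gamma'+P_1q_2+P_2'q_1
\]
is evaluated at $\min\{g_1,\frac34\}$ in place of $g_1$.

Suppose $g_1\le\frac34$. By~\eqref{eq:coef}, \eqref{eq:f3}, Lemma~\ref{lem:est}(b) and $q_3\le e_1$,
\[
\Psi\ge U+q_3\big[(0.48\,tm-0.172r)+\big(P_1+P_2'+\pi(h_1+h_2)\big)\big].
\]
The first bracket is nonnegative because $tm\ge r/2$. Indeed, if $\delta\le0$, then $t\ge r$ and $m\ge\frac12$. If $\delta>0$, then $2t\ge2r-2\delta=1+r-m$, so $2tm\ge r+(m-r)(1-m)$.

The second bracket is at least $0.084-0.067$ if $g_2\le\frac12$. If $g_2>\frac12$, then for $k=1,2$ we have $\pi\ge\delta\ge\frac12(q_k-\frac12)$. When $P_k<0$ we also have $h_k\ge0.7q_k$, and so
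\[
P_k+\pi h_k\ge0.425-0.772q_k+0.35q_k^2>0.
\]

Suppose instead $g_1=\frac34+\eta$ with $\eta>0$. Then $q_3=0$, $m=1$, and Lemma~\ref{lem:est}(b) gives $A_3+\kappa_3t\ge\frac12+0.19t+2\eta$. The number $A_1=-h_1$ is at most $1.68\eta$ below its value at $\frac34$, and its total coefficient in our lower bound is $q_2+\pi e_2\le1$. So $\Psi\ge U$ again, and $t$ still satisfies~\eqref{eq:trange} for $g_1=\frac34$.

It remains to prove $U\ge0$ for $\frac12<g_1\le\frac34$. If $g_2\le\frac12$, then $P_1q_2+P_2'q_1\ge0$. This settles the case $r=0$, which covers $q_2=0$ and $t=0$. So both edges are regular. As $U$ is concave in $t$, we only need to check $t=\delta>0$ and $t=g_2$. At $t=\delta$ we have $r=2\delta$, $s=1-2\delta$, $m=1$ and $e_1=q_2-2\delta$. At $t=g_2$ we have $r=q_2$, $s=q_1-q_2$ and $m=q_1$.

\medskip\noindent\emph{Subcase $g_2\le\frac12$.} The bound $\sigma-q_1^2e_2-q_2^2e_1$ is concave in $q_1\in[\frac12,1]$, and its values at the ends give $\Gamma'\ge1.5q_2$. At $t=\delta$, using $\delta\le q_2/2$,
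\[
U\ge\tfrac12-0.872q_2-(0.866-1.5q_2)\delta\ge\tfrac12-1.305q_2+0.75q_2^2\ge0.035.
\]
At $t=g_2=\frac14+\frac12q_2$, write $q_1=\frac12+\eta$ and use $P_1\ge0.126-0.597\eta$:
\[
U\ge(0.097-0.416q_2+0.75q_2^2)+(0.63-1.38q_2)\eta+0.872\eta^2\ge0.039-0.06\eta+0.872\eta^2>0.
\]

\noindent\emph{Subcase $g_2>\frac12$.} Now $\Gamma'=\Gamma$ and $P_1q_2+P_2'q_1=\Lambda$. The second bound in Lemma~\ref{lem:est}(a) and~\eqref{eq:linear} give
\[
\Lambda\ge0.265\sigma-0.706Q,\qquad\Gamma\ge0.53-0.318\sigma+2.106Q.
\]
At $t=\delta$, using $e_1\le\frac12-\delta$,
\[
U\ge0.765-1.868\delta-0.636\delta^2-1.744(\tfrac12-\delta)^2+(2.106\delta-0.706)Q.
\]
This is affine in $Q\in[2\delta,(\frac12+\delta)^2]$, and at the two ends it equals
\[
0.329-1.536\delta+1.832\delta^2\qquad\text{and}\qquad0.1525-0.3035\delta-0.98\delta^2+2.106\delta^3.
\]
On $[0,\frac12]$ both have their minimum near $0.42$, with value above $0.005$. At $t=g_2$ we have $\pi=\frac12$. Dropping the first term of $U$, which is nonnegative, gives
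\[
U\ge0.265+0.201q_1-0.794q_2+0.347Q\ge0.265-0.593q_2+0.347q_2^2>0.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:neg}--\ref{lem:two}, together with the remark after Lemma~\ref{lem:lower}, cover every triangle. By Lemma~\ref{lem:reduce}, this completes the proof of Theorem~\ref{thm:round}, and hence of Theorems~\ref{thm:main} and~\ref{thm:cc}.

\end{document}
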